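\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bu}{{\bf u}}
\newcommand{\be}{{\bf e}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bt}{{\bf t}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\numberwithin{equation}{section}

\title[A subspace theorem without exceptional subvarieties]{A subspace theorem without exceptional subvarieties for general polynomials of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

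\begin{document}

\begin{abstract}
We prove that, for general hypersurfaces of large degree on a projective variety of dimension $n$, the subspace theorem holds with the constant $n+1+\epsilon$ and a finite exceptional set. For algebraic points of degree at most $\delta$ the same is true with the constant $\delta n+1+\epsilon$. We also treat hypersurfaces in different ample classes. As a consequence, Levin's conjecture on the finiteness of integral points of bounded degree holds in every dimension for general members of high multiples of arbitrary ample classes.
\end{abstract}

\maketitle

\section{Introduction}

Roth's theorem is a finiteness statement. Its higher-dimensional form, the subspace theorem of Schmidt \cite{Sch} and Schlickewei \cite{Schl}, only confines the good approximations to finitely many proper subvarieties, and on these subvarieties the approximations can really be better. The purpose of this paper is to show that this does not happen when the targets are general hypersurfaces of large degree.

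We first fix the notation. Let $k$ be a number field. We normalize its absolute values $||\cdot||_v$ so that the product formula holds and so that, for a place $w$ of a finite extension $k'$ lying above $v$,
$$||x||_w=||x||_v^{d(w|v)}\quad (x\in k),\qquad d(w|v)=[k'_w:k_v]/[k':k].$$
For a vector or a polynomial, $||\cdot||_w$ is the largest absolute value of an entry or a coefficient. Let $S$ be a finite set of places of $k$, let $Q$ be a form of degree $d$ over $k$, and let $\bx\in\P^m(k')$ with $Q(\bx)\ne0$. We write
$$h(\bx)=\sum_w\log||\bx||_w,\qquad \lambda_{Q,w}(\bx)=\log\frac{||\bx||_w^d\,||Q||_w}{||Q(\bx)||_w},$$
$$m_S(Q,\bx)=\sum_{v\in S}\sum_{w|v}\lambda_{Q,w}(\bx).$$
Neither $h$ nor $m_S$ depends on $k'$, and $m_S(Q,\bx)\le d\,h(\bx)+O(1)$.

\begin{definition}{\rm Let $V\subset\P^m$ be an irreducible projective variety of dimension $n$. Forms $Q_1,\ldots,Q_q$ $(q>N)$ are in \emph{$N$-subgeneral position} on $V$ if at most $N$ of them vanish at any point of $V(\overline k)$. For $N=n$ one speaks of \emph{general position}.}
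\end{definition}

The subspace theorem for forms of arbitrary degree was found by Corvaja and Zannier for $V=\P^n$, and by Evertse and Ferretti for all $V$.

\vskip0.2cm
\noindent
\textbf{Theorem A} (see \cite{CZ,EF08}). {\it Let $V$ and $Q_1,\ldots,Q_q$ be defined over $k$, with the $Q_j$ in general position on $V$, and let $\epsilon>0$. Then
$$\sum_{j=1}^q\frac{m_S(Q_j,\bx)}{\deg Q_j}\le (n+1+\epsilon)h(\bx)$$
for all $\bx\in V(k)$ outside a proper Zariski closed subset of $V$.}

\vskip0.2cm
On a component of the exceptional set the forms are only in subgeneral position. This is one of the main reasons for studying that notion. Quang \cite{Q} proved the inequality of Theorem A for forms in $N$-subgeneral position, with $(N-n+1)(n+1)$ in place of $n+1$. Very recently Ru and Wang reached the constant that Ru and Wong \cite{RWo} had obtained for hyperplanes.

\vskip0.2cm
\noindent
\textbf{Theorem B} (see \cite[Theorem 1.1]{RWa}). {\it If $Q_1,\ldots,Q_q$ are in $N$-subgeneral position on $V$, then Theorem A holds with $2N-n+1$ in place of $n+1$.}

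\vskip0.2cm
Following Levin \cite{L14}, one may apply such a result to all subvarieties of the symmetric powers of $V$. This gives an inequality with finitely many exceptions, valid for algebraic points as in Wirsing's theorem \cite{W}. In this way Theorem B yields the following.

\vskip0.2cm
\noindent
\textbf{Theorem C.} {\it Under the assumptions of Theorem A,
$$\sum_{j=1}^q\frac{m_S(Q_j,\bx)}{\deg Q_j}\le (2\delta n+\epsilon)h(\bx)$$
for all but finitely many $\bx\in V(\overline k)$ with $[k(\bx):k]\le\delta$ and $\prod_jQ_j(\bx)\ne0$.}

\vskip0.2cm
The constant $2\delta n$ is optimal, however large the degrees are (compare \cite{Zh}). Indeed, choose $2\delta$ points on a line in $\P^n$ and $n$ general hyperplanes through each of them, and let the $Q_j$ be powers of the equations of these hyperplanes. Take a function of degree $\delta$ on the line whose zeros and poles are the chosen points. If $S$ is large, the points where this function is an $S$-unit satisfy $m_S(Q_j,\bx)=(\deg Q_j)h(\bx)+O(1)$ for every $j$. So no further progress on subgeneral position can improve Theorem C.

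Much less is known when the divisors lie in different ample classes. The central problem is the following part of Levin's General Siegel-type Conjecture, which we state for divisors in general position.

\vskip0.2cm
\noindent
\textbf{Conjecture D} (see \cite[Section 5]{L09}). {\it Let $D_1,\ldots,D_q$ be effective ample divisors on a projective variety $V$ of dimension $n$ over $k$, with at most $n$ of them through any point. If $q>2\delta n$, then every set of $S$-integral points of degree at most $\delta$ on $V\setminus\bigcup_jD_j$ is finite.}

\vskip0.2cm
For $\delta=1$, $n\ge2$ and smooth $V$, Autissier \cite{A11} showed that $2n$ divisors force the integral points into a proper subvariety. Here too the difficulty lies in the exceptional set, and the number of divisors required for finiteness in \cite{L09} is quadratic in $n$.

To treat both questions together, we let each $Q_j$ refer to its own projective embedding. Let $V$ be an irreducible projective variety of dimension $n\ge1$ over $\Qb$, let $\phi_1,\ldots,\phi_q:V\to\P^m$ be closed embeddings, and let $\delta\ge1$ be an integer. Put
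$$\kappa=\begin{cases}\delta n+1&\text{if }\phi_1=\cdots=\phi_q,\\ 2\delta n&\text{otherwise.}\end{cases}$$

\vskip0.2cm
\noindent
\textbf{Main Theorem.} {\it For every $\epsilon>0$ there is an integer $d_0$ with the following property. For all $d_1,\ldots,d_q\ge d_0$ there is a non-empty Zariski open set $\mathcal U$ of tuples $(Q_1,\ldots,Q_q)$ of forms of degrees $d_1,\ldots,d_q$ such that, for every tuple in $\mathcal U(\Qb)$, every number field $k$ over which $V$, the $\phi_j$ and the $Q_j$ are defined, and every finite set $S$ of places of $k$,
$$\sum_{j=1}^q\frac{m_S(Q_j,\phi_j(P))}{d_j\,h(\phi_j(P))}\le\kappa+\epsilon$$
for all but finitely many $P\in V(\overline k)$ with $[k(P):k]\le\delta$ and $\prod_jQ_j(\phi_j(P))\ne0$.}

\vskip0.2cm
Thus, for general forms of large degree, the exceptional set in Theorem A is finite, and the constant $2\delta n$ in Theorem C drops to $\delta n+1$. The open set $\mathcal U$ is the same for all $k$ and $S$. Along an infinite set of $S$-integral points of bounded degree, each term of the above sum tends to $1$. Taking $\epsilon=1/2$, we obtain the following.

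\vskip0.2cm
\noindent
\textbf{Corollary.} {\it Let $A_1,\ldots,A_q$ be very ample line bundles on $V$, and let $D_j\in|d_jA_j|$ be general, with all $d_j$ sufficiently large. Assume that $q\ge2\delta n+1$, or that $A_1=\cdots=A_q$ and $q\ge\delta n+2$. Then, for every number field of definition $k$ and every $S$, every set of $S$-integral points of degree at most $\delta$ on $V\setminus\bigcup_jD_j$ is finite. In particular, Conjecture D holds for these divisors.}

\vskip0.2cm
We do not prove Conjecture D for all divisors, and our $d_0$ and $\mathcal U$ depend on $\epsilon$. Vojta's conjectures suggest that $\kappa$ is not optimal for general forms. However, already for $\delta=1$ and $V=\P^n$ with $n\ge2$, a constant below $n+1$ would give the finiteness of integral points outside $n+1$ general hypersurfaces, where to our knowledge even non-density is open.

The statement resembles Kobayashi's conjecture on general hypersurfaces, and the proof borrows a tool from that subject. In the approach of Faltings and W\"ustholz \cite{FW}, the exceptional set is the base locus of a step of a Harder--Narasimhan filtration. The universal family of hypersurfaces carries vector fields whose pole order is independent of the degree, as shown by Voisin \cite{V} and Siu \cite{Siu} (see \cite{PR} for the logarithmic case). We observe that such vector fields preserve the Harder--Narasimhan filtration. By differentiating, as in Faltings' product theorem \cite{F} and in the work of Ein, K\"uchle and Lazarsfeld \cite{EKL}, we then place the exceptional set inside subvarieties whose degrees are bounded independently of the $d_j$. These subvarieties have boundedly many moduli, so the $Q_j$ are still almost general on them, and the argument can be repeated.

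\section{Some auxiliary results}

Our only Diophantine tool is the absolute parametric subspace theorem of Evertse and Schlickewei.

\begin{theorem}[{see \cite[Theorem 2.1]{ES} and \cite[\S1.1]{EF13}}]\label{param}
Let $k$ be a number field and $S$ a finite set of its places. For $v\in S$, let $\mathcal L_{v,1},\ldots,\mathcal L_{v,r}$ be linearly independent linear forms in $r$ variables over $k$, and let $a_{v,1},\ldots,a_{v,r}$ be real numbers with sum zero. For $T\ge1$ and ${\bf z}\in k'^{\,r}$, where $k'/k$ is finite, put
$$H_T({\bf z})=\prod_{v\in S}\prod_{w|v}\max_l\Big(||\mathcal L_{v,l}({\bf z})||_w\,T^{-a_{v,l}d(w|v)}\Big)\cdot\prod_{v\notin S}\prod_{w|v}||{\bf z}||_w.$$
Then for every $\epsilon'>0$ there are a number $T_0$ and finitely many proper subspaces of $\Qb^{\,r}$ whose union contains every ${\bf z}$ such that $H_T({\bf z})\le T^{-\epsilon'}$ for some $T\ge T_0$.
\end{theorem}

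For $r=1$ this is just the product formula.

By a \emph{filtered space} we mean a finite-dimensional vector space $R$ with $s$ decreasing filtrations $(\cF_\sigma^\lambda R)_{\lambda\ge0}$, $1\le\sigma\le s$. We require that for each $\sigma$ there is a basis of $R$, with non-negative real weights, such that $\cF^\lambda_\sigma R$ is spanned by the basis vectors of weight at least $\lambda$. Such a basis is called \emph{adapted}. The weight and the slope of $R$ are
$$\wt(R)=\sum_{\sigma=1}^s\int_0^\infty\dim\cF_\sigma^\lambda R\,d\lambda,\qquad\mu(R)=\frac{\wt(R)}{\dim R}.$$
Subspaces and quotients carry the induced filtrations, and $\wt(R)=\wt(U)+\wt(R/U)$. The next lemma describes one step of the Harder--Narasimhan filtration of \cite{FW}.

\begin{lemma}\label{HN}
Let $t\in\R$. Every filtered space $R$ has a subspace $R(t)$ such that the non-zero quotients of $R(t)$ have slope $>t$ and the non-zero subspaces of $R/R(t)$ have slope $\le t$. In particular $R(t)\ne0$ if $\mu(R)>t$. If $R'$ is another filtered space, every linear map $R(t)\to R'/R'(t)$ that preserves the filtrations is zero.
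\end{lemma}

\begin{proof}
The function $U\mapsto\wt(U)-t\dim U$ takes finitely many values on the subspaces of $R$. Let $R(t)$ be a maximizer of least dimension. The assertions on slopes follow from the additivity of $\wt$. If the image of a map as in the statement were non-zero, it would have slope $>t$ for the filtrations coming from $R(t)$. It would also have slope $\le t$ for the larger filtrations coming from $R'/R'(t)$, which is impossible.
\end{proof}

Let $\be_1,\ldots,\be_q$ be the standard basis of $\Z^q$. The following is a linear version of the concavity theorem of Autissier \cite{A11} (see also \cite{RV}).

\begin{lemma}\label{concave}
Let $\cE=\bigoplus_{\bb\in\N^q}\cE_\bb$ be finite-dimensional, and put $\cE_{j,t}=\bigoplus_{b_j\ge t}\cE_\bb$. For every subspace $U\subset\cE$ and every $\bc\in\R^q_{\ge0}$,
$$\int_0^\infty\dim\Big(U\cap\bigoplus_{\bb\cdot\bc\ge\lambda}\cE_\bb\Big)d\lambda\ \ge\ \sum_{j=1}^qc_j\sum_{t\ge1}\dim(U\cap\cE_{j,t}).$$
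\end{lemma}

\begin{proof}
Take a homogeneous basis of $\cE$, and give the weight $\bb\cdot\bc$ to the basis vectors in $\cE_\bb$. An echelon basis of $U$ shows that the integral is the least total weight of a non-zero Pl\"ucker coordinate of $U$. It is therefore a minimum of linear functions of $\bc$, hence homogeneous and superadditive. For $\bc=\be_j$ the asserted inequality is an equality, and the lemma follows.
\end{proof}

The constant $\kappa$ comes from the last lemma of this section. The choice of $\bu$ in it follows Levin \cite{L09} and Autissier \cite{A09}. Given line bundles $L_1,\ldots,L_q$ on $W$ and $\bu\in\Z^q$, we write $H^0(\bu)=H^0(W,\sum_ju_jL_j)$ and $h^0(\bu)=\dim H^0(\bu)$.

\begin{lemma}\label{weights}
Let $W$ be an irreducible projective variety of dimension $\nu\ge1$, with very ample line bundles $L_1,\ldots,L_q$. Let $\theta\in\R_{\ge0}^q$ and $\eta\in\R_{>0}^q$, and put $\Theta=\sum_j\theta_j$. Assume that one of the following holds:
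\begin{itemize}
\item[(a)] the $L_j$ are all isomorphic, $\eta=(1,\ldots,1)$ and $\Theta>\nu+1$;
\item[(b)] $\Theta>2\nu$.
\end{itemize}
Then there are $\bu\in\Z_{>0}^q$ and $\rho>0$, depending only on $\theta$, $\eta$, $\nu$ and the intersection numbers of the $L_j$, such that for all large integers $K$
$$\sum_{j=1}^q\theta_j\eta_j\sum_{t\ge1}h^0(K\bu-t\be_j)\ge(1+3\rho)K(\bu\cdot\eta)\,h^0(K\bu).$$
\end{lemma}

\begin{proof}
Put
$$\beta_j=\liminf_{K\to\infty}\frac{\sum_{t\ge1}h^0(K\bu-t\be_j)}{Kh^0(K\bu)}.$$
We need $\sum_j\theta_j\eta_j\beta_j>\bu\cdot\eta$. In case (a) take $\bu=(1,\ldots,1)$. The Hilbert polynomial gives $\beta_j=q/(\nu+1)$, which suffices.

In case (b), write $L=\sum_ju_jL_j$ and take $D\in|L_j|$. Since $L_j$ is globally generated, $h^0(D,KL-iL_j)\le h^0(D,KL)$ for $i\ge0$. Hence
$$h^0(K\bu-t\be_j)\ge h^0(K\bu)-t\,h^0(D,KL),$$
and summation over $t$ gives
$$\beta_j\ge\beta'_j(\bu):=\frac{L^\nu}{2\nu\,L^{\nu-1}\cdot L_j}.$$
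Now allow $\bu$ to be real. Minimize the scale-invariant function
$$\log L^\nu-\nu\sum_{\theta_j>0}\frac{\theta_j}{\Theta}\log u_j$$
over the $\bu\ge0$ that have the same support as $\theta$ and satisfy $\sum_ju_j=1$. The function tends to infinity at the boundary, because the $L_j$ are ample. At a minimum we have $u_jL^{\nu-1}\cdot L_j=(\theta_j/\Theta)L^\nu$ for all $j$, so that
$$\sum_j\theta_j\eta_j\beta'_j(\bu)=\frac{\Theta}{2\nu}\,\bu\cdot\eta>\bu\cdot\eta.$$
The strict inequality persists for a nearby rational $\bu$ with positive entries. By homogeneity we may then clear denominators.
\end{proof}

\section{Proof of Main Theorem}

As $\kappa$ increases with $\delta$, it is enough to consider points of degree exactly $\delta$. Put $Y=V^\delta$, and embed $Y$ in $(\P^m)^{q\delta}$ by
$$x=(x_1,\ldots,x_\delta)\longmapsto(\bx_{ja}),\qquad\bx_{ja}=\phi_j(x_a)\quad(1\le j\le q,\ 1\le a\le\delta).$$
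Degrees of subvarieties refer to the Segre embedding. A \emph{form of degree} $\bu\in\N^q$ is a polynomial that is homogeneous of degree $u_j$ in each block $\bx_{ja}$. Let $L_j$ be the line bundle on $Y$ corresponding to the degree $\be_j$. It is very ample. A tuple $Q=(Q_1,\ldots,Q_q)$ gives the forms
$$y_j=\prod_{a=1}^\delta Q_j(\bx_{ja})\quad\text{of degree }d_j\be_j,$$
and we write $y^\bb=y_1^{b_1}\cdots y_q^{b_q}$ and $d=\min_jd_j$.

\begin{definition}{\rm A \emph{weight system} consists of vectors $\bc_1,\ldots,\bc_s\in\R^q_{\ge0}$ and $\eta\in\R^q_{>0}$ such that the numbers $\theta_j=\eta_j^{-1}\sum_\sigma c_{\sigma j}$ satisfy $\sum_j\theta_j>\kappa$. If all the $\phi_j$ coincide, we also require $\eta=(1,\ldots,1)$.}
\end{definition}

We fix a weight system until the end of Lemma \ref{cover}. Let $\mathfrak b_\sigma^\lambda$ be the ideal generated by the monomials $y^\bb$ with $\sum_jb_jd_jc_{\sigma j}\ge\lambda$.

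In the first three lemmas $Q$ is the generic tuple. That is, its coefficients are independent indeterminates, and we work over an algebraic closure $F$ of the field that they generate over $\Qb$. An irreducible subvariety of $Y_F$ is called \emph{admissible} if its $\delta$ projections to $V$ are non-constant and pairwise different, and no $y_j$ vanishes identically on it. Thus $Y_F$ is admissible, and so is every irreducible subvariety that contains an admissible one.

Let $\Delta$ be a positive number, and let $W$ be admissible, of dimension $\nu$ and degree at most $\Delta$. We call a quantity \emph{bounded} if it has an upper bound that depends only on $V$, the $\phi_j$, $\delta$, the weight system and $\Delta$. The bound must not depend on $W$ or on $d_1,\ldots,d_q$. We note two facts.
\begin{itemize}
\item The Chow form of $W$ has boundedly many coefficients. Hence $W$ is defined over an algebraically closed field $F_0\subset F$ whose transcendence degree is at most a bounded integer $\tau\ge1$.
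\item There are boundedly many possibilities for the intersection numbers of the $L_j$ on $W$. Since $\nu\le\delta n$, Lemma \ref{weights} applies to $W$. It gives a bounded $\bu$ and a number $\rho$ with $1/\rho$ bounded.
\end{itemize}
We put $L=\sum_ju_jL_j|_W$. For a cut-off $\Lambda>0$, we make each $H^0(K\bu)=H^0(W,KL)$ a filtered space by setting
$$\cF_\sigma^\lambda H^0(K\bu)=H^0\big(W,\mathfrak b_\sigma^\lambda\,\mathcal O_W(KL)\big)\quad\text{for }0\le\lambda\le\Lambda,$$
and $\cF^\lambda_\sigma=0$ for $\lambda>\Lambda$.

The variety $W$ may depend on $Q$, so the $y_j$ need not be in general position on it. The first lemma shows that this has little effect on the slope.

\begin{lemma}\label{slope}
Suppose that $d$ exceeds a suitable bounded number. Then for all large $K$, and all $\Lambda$ that are large in terms of $K$,
$$\mu\big(H^0(K\bu)\big)>(1+2\rho)K\,\bu\cdot\eta.$$
\end{lemma}

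\begin{proof}
\emph{Step 1: a specialization of $Q$.} Assume $d>\tau$. Choose general linear forms $\ell_1,\ldots,\ell_q$ over $F_0$, one after another, and put
$$\pi_j=\prod_{a=1}^\delta\ell_j(\bx_{ja})^{d_j-\tau}.$$
Let $W_I$ be the closed subscheme of $W$ defined by the $\pi_i$ with $i\in I$. By avoiding associated points, we arrange that $\pi_j$ is not a zero divisor on $W_I$ for any $I\subset\{1,\ldots,j-1\}$.

The forms of degree $\tau$ restrict to a space of dimension at least $\tau+1$ on any projective variety of positive dimension. As $W$ is admissible, there is therefore a $(\tau+1)$-dimensional space $\Gamma_j$ of forms of degree $\tau$ over $F_0$ such that $G(\bx_{ja})\not\equiv0$ on $W$ for all $a$ and all non-zero $G\in\Gamma_j$.

Let $\mathcal B$ be the Zariski closure over $F_0$ of the point $Q$ in the product of the $q$ projective spaces of forms. Its codimension is at most $\tau$. Its class is thus a non-zero polynomial of degree at most $\tau$ in the $q$ hyperplane classes, and it remains non-zero on
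$$\prod_j\P(\ell_j^{d_j-\tau}\Gamma_j)\cong(\P^\tau)^q.$$
So $\mathcal B$ contains an $F_0$-point $Q^0=(\ell_j^{d_j-\tau}G_j)_j$ with $0\ne G_j\in\Gamma_j$. At this point $y_j$ becomes $\pi_jg_j$, where $g_j=\prod_aG_j(\bx_{ja})$ is non-zero on $W$.

\emph{Step 2: a graded space of sections.} Put $B=L^\nu$, so that $h^0(K\bu-t\be_j)=0$ for $t>BK$. Define
$$B_j=\lfloor BK/d_j\rfloor,\quad{\bf m}=K\bu+BK(1,\ldots,1),\quad{\bf m}'={\bf m}-\tau(B_1,\ldots,B_q).$$
For $\bb$ in the box $0\le b_j\le B_j$, put
$${\bf m}'_\bb={\bf m}'-\sum_jb_j(d_j-\tau)\be_j,\qquad I(\bb)=\{j:b_j<B_j\}.$$
We have ${\bf m}'_\bb\ge K\bu$ in each entry. If $K$ is large, Serre's vanishing theorem shows that in all these degrees the sections on $W$ restrict onto the sections on every $W_I$. Choose a subspace $E_\bb\subset H^0({\bf m}'_\bb)$, defined over $F_0$, that maps isomorphically onto the sections of degree ${\bf m}'_\bb$ on $W_{I(\bb)}$. We claim that
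\begin{equation}\label{dec}
H^0({\bf m}')=\bigoplus_\bb\pi^\bb E_\bb .
\end{equation}
Indeed, filter the left side by divisibility by $\pi_1,\ldots,\pi_1^{B_1}$. The graded piece of index $b_1$ is the space of sections of degree ${\bf m}'-b_1(d_1-\tau)\be_1$, taken on $W_{\{1\}}$ if $b_1<B_1$ and on $W$ if $b_1=B_1$. Filter each piece in the same way by the powers of $\pi_2$, and so on. The final pieces are the images of the $\pi^\bb E_\bb$, which proves \eqref{dec}. The same argument, applied to the part $b_j\ge t$ of the box, gives
\begin{equation}\label{dec2}
\sum_{b_j\ge t}\dim E_\bb=h^0\big({\bf m}'-t(d_j-\tau)\be_j\big)\qquad(0\le t\le B_j).
\end{equation}

Now consider the subspaces
$$\cE_\bb=y^\bb\prod_jg_j^{B_j-b_j}E_\bb\ \subset\ H^0({\bf m}).$$
When $Q$ is replaced by $Q^0$, they become the summands of \eqref{dec} multiplied by $\prod_jg_j^{B_j}$, and so they are independent. Independence is an open condition defined over $F_0$, and $Q$ is the generic point of $\mathcal B$. Hence the sum $\cE=\sum_\bb\cE_\bb$ is direct.

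For $1\le t\le B_j$, the space $\cE_{j,t}$ lies in $y_j^tH^0({\bf m}-td_j\be_j)$, and its dimension is given by \eqref{dec2}. The two degree vectors involved lie between $K\bu$ and ${\bf m}$, and their entries differ by at most $\tau BK/d$. The multigraded Hilbert polynomial of $W$ has a leading form of degree $\nu$ with bounded coefficients. Therefore, for large $K$,
\begin{equation}\label{codim}
\dim\big(y_j^tH^0({\bf m}-td_j\be_j)/\cE_{j,t}\big)\le C_1K^\nu/d,
\end{equation}
where $C_1$ is bounded.

\emph{Step 3: the estimate.} Take $\Lambda\ge BK\sum_{\sigma,j}c_{\sigma j}$. Let $\psi\in H^0({\bf m}-K\bu)$ be general, so that it is not a zero divisor modulo any of the finitely many sheaves $\mathfrak b_\sigma^\lambda\mathcal O_W$ with $\lambda\le\Lambda$. If $f\in H^0(K\bu)$ and $\psi f$ lies in the sum of the $\cE_\bb$ with $\sum_jb_jd_jc_{\sigma j}\ge\lambda$, then $f\in\cF^\lambda_\sigma$.

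Put $U=\psi H^0(K\bu)\cap\cE$. Intersecting $\psi y_j^tH^0(K\bu-td_j\be_j)$ with $\cE_{j,t}$ and using \eqref{codim}, we get
$$\dim(U\cap\cE_{j,t})\ge h^0(K\bu-td_j\be_j)-C_1K^\nu/d.$$
We apply Lemma \ref{concave} to each of the vectors $(d_jc_{\sigma j})_j$ and add. As $h^0(K\bu-t\be_j)$ is non-increasing in $t$, this gives
\begin{align*}
\wt\big(H^0(K\bu)\big)&\ge\sum_j\theta_j\eta_jd_j\sum_{t=1}^{B_j}\Big(h^0(K\bu-td_j\be_j)-\frac{C_1K^\nu}{d}\Big)\\
&\ge\sum_j\theta_j\eta_j\Big(\sum_{t\ge1}h^0(K\bu-t\be_j)-d_jh^0(K\bu)-\frac{BC_1K^{\nu+1}}{d}\Big).
\end{align*}
By Lemma \ref{weights}, the slope is at least
$$(1+3\rho)K\,\bu\cdot\eta-C_2K/d-\sum_j\theta_j\eta_jd_j,$$
where $C_2$ is bounded. It remains to take $d>2C_2/(\rho\,\bu\cdot\eta)$ and then $K$ large.
\end{proof}

The next lemma constructs the vector fields. They differentiate the coefficients of $Q$ as well as the coordinates, so they are not $F$-linear. This is what allows their degree to be independent of the $d_j$.

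\begin{lemma}\label{fields}
There is a bounded integer $e\ge1$ with the following property. Assume $d\ge\delta(\tau+1)$. Let $Z\subset W$ be admissible and not contained in the singular locus of $W$, and let $x$ be a point of a suitable dense open subset of $Z$. Then for every non-zero $f\in H^0(K\bu)$ vanishing at $x$, there is a derivation $D$ of the graded ring $\bigoplus_{i\ge0}H^0(i\bu)$ that has degree $e$, preserves all the filtrations, and satisfies
$$\ord_xDf=\ord_xf-1.$$
\end{lemma}

\begin{proof}
Let $\cS$ be the $F$-vector space of tuples $G=(G_1,\ldots,G_q)$ of forms in $X_0,\ldots,X_m$ of degrees $d_1,\ldots,d_q$. For $G\in\cS$, let $\partial_G$ be the derivation of $F$ that sends each coefficient of $Q$ to the corresponding coefficient of $G$. The subspace
$$\cS_0=\{G\in\cS:\partial_G(F_0)=0\}$$
has codimension at most $\tau$. For $G\in\cS_0$, we extend $\partial_G$ to $F(W)$ so that it kills $F_0(W)$. This extension preserves the local rings of $W$.

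\emph{Step 1: the choice of $x$.} We require that $x$ is a smooth point of $W$, that $x_1,\ldots,x_\delta$ are distinct, that no $y_j$ vanishes at $x$, and that the map
\begin{equation}\label{onto}
\cS_0\longrightarrow F^{q\delta},\qquad G\longmapsto\big(G_j(\phi_j(x_a))\big)_{j,a}
\end{equation}
is surjective. These conditions are open, and we only need to check that the last one holds somewhere on $Z$. Suppose that it does not. As $Z$ is admissible, it has $\tau+1$ points whose $\delta(\tau+1)$ components are all distinct. Each of these points gives a non-trivial combination of evaluations that vanishes on $\cS_0$. Forms of degree $d_j$ take arbitrary values at $\delta(\tau+1)$ distinct points, so these $\tau+1$ functionals on $\cS$ are independent. This contradicts the bound on the codimension of $\cS_0$.

After a linear change of coordinates over $\mathbb Q$, we may assume that $X_0$ vanishes at no $\phi_j(x_a)$, and that $X_1/X_0$ separates $\phi_j(x_1),\ldots,\phi_j(x_\delta)$ for each $j$. We set $X_0=1$, and denote by $\bt_{ja}=(t_{ja,1},\ldots,t_{ja,m})$ the affine coordinates of the block $(j,a)$.

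\emph{Step 2: interpolation.} We call a vector with entries in $F(W)$ \emph{small} if its entries are quotients of polynomials of bounded degree in these coordinates, with a common denominator that does not vanish at $x$. Let
$$\ev:\cS\otimes_FF(W)\longrightarrow F(W)^{q\delta}$$
be the $F(W)$-linear map with $\ev(G)=(G_j(\bt_{ja}))_{j,a}$. We prove two statements.

(A) \emph{Let $H$ be a polynomial over $F$ of degree at most $d_j$, and fix $a$. There is a small $A\in\cS\otimes F(W)$ such that $\ev(A)$ has the entry $H(\bt_{ja})$ in position $(j,a)$ and zero elsewhere. If $H$ vanishes at $\phi_j(x_a)$, we can also arrange that $A(x)=0$.}

Write $H=\sum_{|\alpha|\le\delta-1}X^\alpha H_\alpha$ with $\deg H_\alpha\le d_j-\delta+1$. Take for $A$ the tuple whose $j$-th member is
$$\sum_\alpha\bt_{ja}^\alpha\,H_\alpha(X)\prod_{b\ne a}\frac{X_1-t_{jb,1}}{t_{ja,1}-t_{jb,1}}$$
and whose other members are zero. If $H$ vanishes at $\phi_j(x_a)$, write instead $H=\sum_i(X_i-t_{ja,i}(x))H_i$ with $\deg H_i<d_j$. Let $A_i$ be the element just constructed for $H_i$, and take $A=\sum_i(t_{ja,i}-t_{ja,i}(x))A_i$.

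(B) \emph{If $A\in\cS\otimes F(W)$ is small and $A(x)=0$, then there is a small $A'\in\cS_0\otimes F(W)$ with $\ev(A')=\ev(A)$ and $A'(x)=0$.}

Since \eqref{onto} is surjective, $\cS/\cS_0$ has a basis represented by at most $\tau$ tuples $G^l$ such that $\ev(G^l)$ vanishes at $x$. Subtracting from $G^l$ the elements given by (A) for all $(j,a)$, we obtain small elements $A^l$ with $\ev(A^l)=0$ and $A^l(x)=G^l$. By Cramer's rule there is a small vector $(\chi_l)$, vanishing at $x$, such that $A'=A-\sum_l\chi_lA^l$ lies in $\cS_0\otimes F(W)$. This proves (B).

\emph{Step 3: the derivation.} Put $p=\ord_xf$, and let $f_0$ be the function obtained by dehomogenizing $f$. Near the smooth point $x$, the ideal of $W$ is generated by polynomials of bounded degree with independent differentials. The minors of their Jacobian matrix give $F$-linear vector fields on $W$, with polynomial coefficients of bounded degree, that span the tangent space at $x$. As the characteristic is zero, one such field $\xi$ satisfies $\ord_x\xi f_0=p-1$.

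Write $\xi_{ja,i}=\xi(t_{ja,i})$. Since $y_j(x)\ne0$, there is $\omega_{ja}\in F$ such that the polynomial
$$H_{ja}=\sum_i\xi_{ja,i}(x)\frac{\partial Q_j}{\partial X_i}-\omega_{ja}Q_j$$
vanishes at $\phi_j(x_a)$. We have
$$\xi\big(Q_j(\bt_{ja})\big)-\omega_{ja}Q_j(\bt_{ja})=H_{ja}(\bt_{ja})+\sum_i\big(\xi_{ja,i}-\xi_{ja,i}(x)\big)\frac{\partial Q_j}{\partial X_i}(\bt_{ja}).$$
By (A) and (B), the vector formed by the left sides equals $\ev(A')$ for a small $A'\in\cS_0\otimes F(W)$ with $A'(x)=0$. Write $A'=\sum_G\zeta_GG$, where $G$ runs over a basis of $\cS_0$, and put
$$\partial=\xi-\sum_G\zeta_G\,\partial_G.$$
Since $\partial_G(Q_j(\bt_{ja}))=G_j(\bt_{ja})$, we obtain
\begin{equation}\label{log}
\partial\big(Q_j(\bt_{ja})\big)=\omega_{ja}Q_j(\bt_{ja})\quad\text{for all }j,a.
\end{equation}
Each $\partial_G$ lowers the order at $x$ by at most one, and $\zeta_G(x)=0$. Hence $\ord_x\partial f_0=p-1$.

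Let $\mathcal A$ be the multihomogeneous coordinate ring of $W$. Extend $\partial$ to its fraction field by letting it kill the coordinate $X_0$ of each block. As $\xi$ and $A'$ are small, there are a bounded $e$ and a form $\Psi$ of degree $e\bu$, with $\Psi(x)\ne0$, such that $D=\Psi\partial$ maps $F$ and all the coordinates into $\mathcal A$. By enlarging $e$ we make it independent of all choices. Then $D$ is a derivation of $\mathcal A$ of degree $e\bu$, and $Dy_j\in y_j\mathcal A$ by \eqref{log}. It extends to the localizations of $\mathcal A$ and preserves the ideals $\mathfrak b_\sigma^\lambda$ there. So it induces the required derivation of $\bigoplus_iH^0(i\bu)$.
\end{proof}

We now combine the two lemmas.

\begin{lemma}\label{base}
There is a bounded number $\Delta'$ with the following property. If $d$ exceeds a suitable bounded number, then there are a cut-off $\Lambda$, a multiple $\bu'$ of $\bu$, and a non-zero subspace $U\subset H^0(\bu')$ consisting of restrictions of forms, such that:
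\begin{itemize}
\item[(i)] every non-zero quotient of $U$ has slope $>\bu'\cdot\eta$;
\item[(ii)] every admissible $Z$ in the base locus of $U$ is contained in an admissible $W'\subsetneq W$ of degree at most $\Delta'$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a large $K$, and then $\Lambda$, as in Lemma \ref{slope}. Put $t=(1+2\rho)K\,\bu\cdot\eta$. For $i\ge K$, let $U_i=H^0(i\bu)(t)$ be the subspace given by Lemma \ref{HN}, with the same $t$ for every $i$. Then $U_K\ne0$. Multiplication by a section preserves the filtrations, so Lemma \ref{HN} gives
\begin{equation}\label{mult}
H^0(i'\bu)\cdot U_i\subset U_{i+i'}\qquad(i'\ge0).
\end{equation}
In particular the base loci $\mathrm{Bs}(U_i)$ are proper subsets of $W$, and they decrease as $i$ grows.

Let $D$ be a derivation as in Lemma \ref{fields}. For $\alpha\in F$ and $f\in U_i$,
$$D(\alpha f)-\alpha Df=D(\alpha)f\in H^0(e\bu)\cdot U_i\subset U_{i+e}.$$
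So $D$ induces an $F$-\emph{linear} map $U_i\to H^0((i+e)\bu)/U_{i+e}$. This map preserves the filtrations, and hence it is zero by Lemma \ref{HN}. Thus
\begin{equation}\label{stable}
D(U_i)\subset U_{i+e}.
\end{equation}

Put $r=\lfloor\rho K/(\nu e)\rfloor$ and $K_i=K+ire$ for $0\le i\le\nu$. We take $U=U_{K_\nu}$ and $\bu'=K_\nu\bu$. Its elements are restrictions of forms because $K$ is large, and (i) holds because $K_\nu\le(1+\rho)K$.

Let $Z\subset\mathrm{Bs}(U)$ be admissible. If $Z$ lies in the singular locus of $W$, let $W'$ be a component of that locus containing $Z$. Its degree is bounded, since the subvarieties of degree at most $\Delta$ form finitely many algebraic families.

Otherwise, choose irreducible components $Z_i$ of $\mathrm{Bs}(U_{K_i})$ such that
$$Z\subset Z_\nu\subset\cdots\subset Z_0\subsetneq W.$$
For dimension reasons, $Z_i=Z_{i+1}$ for some $i$. Call this variety $W'$. It is admissible, and it is not contained in the singular locus of $W$. Let $x$ be a general point of $W'$, and suppose that some $f\in U_{K_i}$ has order $p\le r$ at $x$. Applying Lemma \ref{fields} and \eqref{stable} $p$ times, we find an element of $U_{K_i+pe}$ that does not vanish at $x$. This is impossible, as
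$$x\in\mathrm{Bs}(U_{K_{i+1}})\subset\mathrm{Bs}(U_{K_i+pe}).$$
So every element of $U_{K_i}$ has multiplicity greater than $r$ along $W'$.

Let $l$ be the codimension of $W'$ in $W$. Since $W'$ is a component of $\mathrm{Bs}(U_{K_i})$, it is a component of the intersection of $l$ general members of this linear system. The intersection multiplicity along $W'$ is at least $r^l$. The refined B\'ezout theorem \cite[Chapter 12]{Fu} gives
$$r^l\deg W'\le r^l\,(L^{\nu-l}\cdot W')\le K_i^l\,L^\nu.$$
For large $K$ we have $K_i/r\le2(1+\rho)\nu e/\rho$. Hence $\deg W'$ is bounded.
\end{proof}

Next we iterate Lemma \ref{base} and return to tuples with algebraic coefficients.

\begin{lemma}\label{cover}
Suppose that $d$ is large in terms of $V$, the $\phi_j$, $\delta$ and the weight system. Then there is a non-empty Zariski open set of tuples such that, for each $\Qb$-point $Q$ of this set, there are a finite set $\Sigma\subset V(\Qb)$ and finitely many triples $(W,\bu,U)$ with the following properties. Here $W\subset Y$ is closed and $U$ is a filtered space of forms of degree $\bu$, both over $\Qb$.
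\begin{itemize}
\item[(i)] Every non-zero quotient of $U$ has slope $>\bu\cdot\eta$.
\item[(ii)] If $f\in\cF^\lambda_\sigma U$, then the product of $f$ with any monomial of a certain fixed degree lies in $\mathfrak b_\sigma^\lambda$ modulo the ideal of $W$.
\item[(iii)] Let $x\in Y(\Qb)$ have distinct components, none of them in $\Sigma$, and let $\prod_jy_j(x)\ne0$. Then for one of the triples, $x\in W$ and some element of $U$ does not vanish at $x$.
\end{itemize}
\end{lemma}

\begin{proof}
We first prove the corresponding statement for the generic tuple over $F$. Apply Lemma \ref{base} to $W=Y_F$. For each admissible irreducible component of the resulting base locus, apply it again to a variety $W'$ as in part (ii) of that lemma, and continue in this way. The dimension drops each time, so there are at most $\delta n$ generations. The degrees in each generation are bounded independently of $d_1,\ldots,d_q$. Therefore a single lower bound for $d$ suffices for all the steps.

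We lift each space of sections isomorphically to a space of forms, keeping its filtrations. This gives finitely many triples satisfying (i) and (ii). Let $\Sigma$ consist of the values of those projections to $V$ that are constant on some component of one of the base loci.

For $x$ as in (iii), take a triple with $x\in W$ and $\dim W$ minimal. Suppose that $x$ lies on a component $Z$ of the base locus of $U$ on $W$. The assumptions on $x$ force $Z$ to be admissible. Then $x$ lies on a smaller variety $W'$ of our collection, which is a contradiction. So (iii) holds.

Now fix all the discrete data that have occurred. These are the number of triples, the size of $\Sigma$, the numbers and degrees of the equations of the $W$, the vectors $\bu$, the dimensions of the $U$, the weights of their adapted bases, and the degree in (ii). Condition (i) says that for every surjection of $U$ onto a space of dimension $r\ge1$, one can select $r$ vectors from each of the $s$ adapted bases so that each selection maps to a basis and the total weight exceeds $r\,\bu\cdot\eta$. Condition (ii) is a finite system of polynomial identities of known degrees. Hence the existence of $\Sigma$ and of triples with these discrete data, satisfying (i)--(iii), is a first-order condition on the coefficients of $Q$ in the theory of algebraically closed fields, with constants in $\Qb$. By Chevalley's theorem it defines a constructible set. This set contains the generic point, so it contains a non-empty open set.
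\end{proof}

\begin{proof}[{\bf Proof of Main Theorem}]
Write $h_j(P)=h(\phi_j(P))$. Since the $\phi_j$ are embeddings, there is $C_0\ge1$ such that
$$C_0^{-1}h_1-O(1)\le h_j\le C_0h_1+O(1)\quad\text{on }V(\Qb).$$
Suppose that, for some $Q$, $k$ and $S$, the asserted inequality fails for an infinite sequence of distinct points $P$ of degree $\delta$ over $k$. By Northcott's theorem $h_1(P)\to\infty$.

\emph{Step 1: the sequence determines a weight system from a fixed finite list.} Let $x=(P_1,\ldots,P_\delta)\in Y(\overline k)$ be the tuple of conjugates of $P$ over $k$, and put $T=\exp(\delta h_1(P))$. For a place $w$ of a field of definition of $x$, lying above $v\in S$, we have
$$\sum_{a=1}^\delta\lambda_{Q_j,w}(\phi_j(P_a))=d(w|v)\,\lambda_{j,v}(P),$$
where $\lambda_{j,v}(P)$ does not depend on $w$. This is because the Galois group permutes the $P_a$ and acts transitively on the places above $v$. Moreover
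$$\sum_{v\in S}\lambda_{j,v}(P)=\delta\,m_S(Q_j,\phi_j(P)).$$
After passing to a subsequence, the limits
$$\gamma_{vj}=\lim\frac{\lambda_{j,v}(P)}{d_j\log T}\ge0,\qquad\eta_j^*=\lim\frac{h_j(P)}{h_1(P)}\in[C_0^{-1},C_0]$$
exist. They satisfy
\begin{equation}\label{limit}
\sum_{v\in S}\gamma_{vj}\le\eta^*_j,\qquad\sum_{j=1}^q\frac1{\eta_j^*}\sum_{v\in S}\gamma_{vj}\ge\kappa+\epsilon.
\end{equation}

Put $|\gamma_v|=\sum_j\gamma_{vj}$, and remove from $S$ the places with $|\gamma_v|=0$. Let $R$ be a large integer. Divide $S$ into classes $S_1,\ldots,S_s$ according to the value of the integer vector $(\lfloor R\gamma_{vj}/|\gamma_v|\rfloor)_j$, and let ${\bf n}_\sigma$ be its value on $S_\sigma$. Then $s\le(R+1)^q$. Define
$$M_\sigma=\sum_{v\in S_\sigma}|\gamma_v|,\qquad\bc_\sigma=\frac{\lfloor sRM_\sigma\rfloor}{sR}\cdot\frac{{\bf n}_\sigma}{R},\qquad\eta_j=\frac{\lceil R\eta_j^*\rceil}{R},$$
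and put $t_v=|\gamma_v|/M_\sigma$ for $v\in S_\sigma$. We have
\begin{equation}\label{round}
\gamma_{vj}\ge t_vc_{\sigma j}\quad(v\in S_\sigma),\qquad\sum_{v\in S_\sigma}t_v=1,\qquad\eta_j\ge\eta_j^*,
\end{equation}
and also $\sum_\sigma c_{\sigma j}\ge\sum_v\gamma_{vj}-(qC_0+1)/R$.

Fix $R$ large in terms of $q$, $C_0$ and $\epsilon$ only. Then \eqref{limit} shows that $(\bc_1,\ldots,\bc_s;\eta)$ is a weight system. Its entries have bounded size and bounded denominators. So it belongs to a finite list that does not depend on the $d_j$, $Q$, $k$ or $S$.

We now choose $d_0$ so that Lemma \ref{cover} applies to every weight system in this list, and we let $\mathcal U$ be the intersection of the corresponding open sets. It remains to derive a contradiction when $Q\in\mathcal U(\Qb)$.

\emph{Step 2: application of the subspace theorem.} All but finitely many of our points $x$ satisfy the hypotheses of Lemma \ref{cover}(iii). Passing to a subsequence, we may assume that one triple $(W,\bu,U)$ serves for all of them.

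Let $U_0$ be maximal among the subspaces of $U$ that have infinitely many of the points $x$ as common zeros, and keep only those points. Then $\overline U=U/U_0$ has dimension $r\ge1$, and no non-zero element of $\overline U$ vanishes at infinitely many $x$. Let ${\bf z}(x)$ be the vector of values at $x$ of a fixed basis of $\overline U$. Each proper subspace of $\Qb^{\,r}$ contains ${\bf z}(x)$ for only finitely many $x$.

For each $\sigma$, choose an adapted basis of $\overline U$, with weights $\lambda_{\sigma1},\ldots,\lambda_{\sigma r}$, and represent it by forms $f_{\sigma l}\in\cF_\sigma^{\lambda_{\sigma l}}U$. Let $\overline\lambda_\sigma$ be the mean of these weights. By Lemma \ref{cover}(i),
\begin{equation}\label{gap}
2\epsilon':=\sum_\sigma\overline\lambda_\sigma-\bu\cdot\eta>0.
\end{equation}
For each $\sigma$, the values $f_{\sigma1}(x),\ldots,f_{\sigma r}(x)$ are independent linear forms in ${\bf z}(x)$. Put $||x||_w^\bu=\prod_{j,a}||\bx_{ja}||_w^{u_j}$. Since $x\in W$, we may evaluate the identities of Lemma \ref{cover}(ii) at $x$, using the monomial of largest $w$-adic value. Together with \eqref{round}, this gives
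\begin{equation}\label{small}
||f_{\sigma l}(x)||_w\le||x||_w^\bu\;T^{-d(w|v)(t_v\lambda_{\sigma l}-o(1))}\qquad(w|v,\ v\in S_\sigma).
\end{equation}

Let $k_1$ be a finite extension of $k$ over which all these forms are defined. We apply Theorem \ref{param} over $k_1$. At a place $v_1$ above $v\in S_\sigma$, we use the linear forms given by the $f_{\sigma l}$ and the exponents
$$a_{v_1,l}=d(v_1|v)\,t_v\,(\overline\lambda_\sigma-\lambda_{\sigma l}).$$
By \eqref{small}, the factor of $H_T({\bf z}(x))$ at a place $w$ above $v\in S_\sigma$ is at most
$$||x||_w^\bu\,T^{-d(w|v)(t_v\overline\lambda_\sigma-o(1))}.$$
The product of the remaining factors is at most a constant times the product of the corresponding $||x||_w^\bu$. Finally, $\prod_w||x||_w^\bu=T^{\bu\cdot\eta^*+o(1)}$. Hence \eqref{round} and \eqref{gap} give
$$H_T({\bf z}(x))\le T^{\bu\cdot\eta-\sum_\sigma\overline\lambda_\sigma+o(1)}\le T^{-\epsilon'}$$
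for all but finitely many $x$. As $T\to\infty$, Theorem \ref{param} shows that a single proper subspace contains ${\bf z}(x)$ for infinitely many $x$. This contradiction completes the proof.
\end{proof}

\end{document}
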